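\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of Levin's theorems on rigidity and non local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $p/q$-limb of any hyperbolic component of period $n$ of the Mandelbrot set has diameter $O(2^{9n/2}q^{-1/2})$. The proof combines the Yoccoz inequality with the fixed point index formula and one small quasiconformal perturbation. It follows that the Mandelbrot set is locally connected at every infinitely renormalizable parameter whose periods $n_m$ and rotation numbers $p_m/q_m$ satisfy $\limsup n_m^{-1}\log q_m>0$. This contains both cases of a theorem of G.~Levin and removes its satellite hypothesis. We also shorten the proof of Levin's criterion for a non locally connected Julia set.
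\end{abstract}

\section{Introduction}

\begin{theo}\label{mlc}
Let $f(z)=z^2+c_*$ have simple renormalizations $f^{n_m}$, $n_1<n_2<\dots$, and let $t_m=p_m/q_m\in(-1/2,1/2]$ be the rotation number, in lowest terms, of the separating fixed point of the $m$-th one. If
\begin{equation}\label{cond}
\limsup_{m\to\infty}\frac{\log q_m}{n_m}>0,
\end{equation}
then $c_*$ is a boundary point of the Mandelbrot set $M$, and $M$ is locally connected at $c_*$.
\end{theo}

Levin \cite[Theorem 1]{L2} obtained this conclusion in two cases: when $\limsup n_m^{-1}\log|p_m|>0$, and when (\ref{cond}) holds and all the renormalizations are satellite. Since $|p_m|\le q_m$, Theorem~\ref{mlc} contains both.

Yoccoz reduced the local connectivity of $M$ to the case of infinitely renormalizable parameters \cite{H}. Most later progress rests on complex bounds, see \cite{Du,KKL}, or on near-parabolic renormalization \cite{CS}. Levin's method needs neither. He bounds the limbs by continuing the inverse of the multiplier beyond the unit disk. One continuation comes from an identity for a Ruelle operator \cite{L1}. A second one, for satellite components, uses quasinormal families, multiplier inequalities on the boundary of an attracting basin, and a Yoccoz inequality for disconnected Julia sets. Laminations and a pullback argument complete the proof.

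Our proof of Theorem~\ref{mlc} uses no such continuation and has no cases. Let $c$ be a boundary point of the $p/q$-limb of a component of period $n$, and let $\rho$ be the multiplier of the corresponding cycle. The Yoccoz inequality and the index formula together show that $\rho$ is much closer to $e^{2\pi ip/q}$ than to $1$. A perturbation along the vector field $f_c^n(z)-z$ then makes the cycle attracting and hardly moves $c$. So the boundary of the limb is covered by at most $2^{n-1}$ tiny disks.

The second main result of \cite{L2} concerns cascades of bifurcations. Take a hyperbolic component $W^0$ and non-zero rationals $t_m=p_m/q_m\in(-1/2,1/2]$, $m\ge0$. Let $c_m\in\partial W^m$ be the point of internal argument $t_m$, and let $W^{m+1}$ be the component with root $c_m$. Douady and Hubbard showed that a sufficiently fast decay of $t_m$ produces a non locally connected Julia set, see \cite{M3,So}. Levin's quantitative version \cite[Theorem 2]{L2} is as follows.

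\begin{theo}\label{nlc}
Assume that $q_m\to\infty$ and $\limsup|t_{m+1}|^{1/q_m}<1$. Then:

(1) $c_m$ tends to a point $c_*\in\partial M$ at which $M$ is locally connected;

(2) $f_{c_*}$ is infinitely renormalizable, and its Julia set is not locally connected.
\end{theo}

Let us comment on the sources of the arguments. The scheme of Section~\ref{rig}, in which one renormalization absorbs the base of the exponential, is from \cite{L2}. Lemma~\ref{index} is a standard use of the index formula, cf.\ \cite[\S12]{M1}, \cite{Bu}. Making a cycle attracting by a perturbation and then straightening goes back to Douady, Hubbard and Shishikura \cite{DH2,Sh}. Our vector field is suggested by the residue computation in \cite{L1}.

For Theorem~\ref{nlc} we keep Levin's plan: an induction on multipliers used as parameters, a slit domain (cf.\ \cite{Ch}), and a comparison of neighboring periodic points. Here the Borel--Carath\'eodory and Harnack inequalities replace quasinormal families and the modular function, and the Yoccoz inequality is needed only for connected Julia sets. We do not reprove the more technical Theorem~7 of \cite{L2}, nor the particular limb bounds of \cite{L1,L2}. One result of \cite{L2} was improved in \cite{L3}, whose text we have not seen. No result of these three papers is assumed below.

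Sections~\ref{mult} and~\ref{rig} prove Theorem~\ref{mlc}, and Section~\ref{js} proves Theorem~\ref{nlc}. Throughout, $f_c(z)=z^2+c$ and $B(a,r)=\{|z-a|<r\}$. Periods are exact, and fractions are in lowest terms with positive denominators.

\section{Multipliers}\label{mult}

\subsection{Hyperbolic components}

We use the following classical facts, see \cite{DH1,H,M2}.

\medskip
(H1) Let $W$ be an $n$-hyperbolic component, that is, a hyperbolic component of period $n$. The multiplier $\rho_W$ of the attracting cycle maps $W$ conformally onto $B(0,1)$, and the closures homeomorphically. Write $\psi_W$ for its inverse and $c(W,t)=\psi_W(e^{2\pi it})$. The \emph{root} is $c(W,0)$. As $\psi_W(0)$ is a zero of $c\mapsto f_c^n(0)$, there are at most $2^{n-1}$ such components.

\medskip
(H2) For $n>1$, two parameter rays of period $n$ land at the root and bound the open \emph{wake} $W^*\supset W$. For the main cardioid, $W^*=\C\setminus[1/4,\infty)$. Two wakes are nested or disjoint. The attracting cycle continues analytically to a cycle $O_W(c)$ of period $n$, $c\in W^*$, and $|\rho_W|>1$ in $W^*\setminus\overline W$.

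For $t=p/q\ne0$, the point $c(W,t)$ is the root of a unique component $W(t)$, of period $nq$. The set $M\setminus\{c(W,t)\}$ has two components. The one not containing $W$ is the \emph{limb} $L(W,t)=M\cap W(t)^*$. On this limb, $O_W(c)$ has rotation number $t$. The set $M\cap W^*$ is the disjoint union of the limbs and of $\overline W\setminus\{c(W,0)\}$.

\medskip
(H3) \emph{The Pommerenke--Levin--Yoccoz inequality.} Let $c\in M$, and let $f_c$ have a repelling cycle of period $n$ and rotation number $t=p/q$, possibly $0/1$. Then some logarithm of its multiplier lies in the closed disk
\[
Y_n(t)=\Big\{w:\ |w-2\pi it|^2\le\frac{2n\log2}{q}\,\re w\Big\},
\]
whose diameter is $2n\log2/q$.

\subsection{Two lemmas on the multiplier}

\begin{lem}\label{index}
If $c\in\partial M$ and $f_c$ has a repelling cycle of period $n$ with multiplier $\rho$, then
$n(|\rho|^2-1)\le2^n|\rho-1|^2$.
\end{lem}

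\begin{proof}
The cycle persists under perturbation, so it suffices to prove the inequality for $c\notin M$. Then all $2^n$ fixed points of $f_c^n$ are repelling. Let $\rho_j$ be their multipliers. The residues $1/(1-\rho_j)$ of $dz/(z-f_c^n(z))$ add up to zero. Hence
\[
\sum_j\frac{|\rho_j|^2-1}{|\rho_j-1|^2}=\sum_j\Big(1-2\re\frac1{1-\rho_j}\Big)=2^n .
\]
All the terms on the left are positive, and $n$ of them come from our cycle.
\end{proof}

\begin{lem}\label{surgery}
There are absolute constants $0<\epsilon_0<1$ and $C_0$ as follows. Let $c\in M$, and let $f_c$ have a repelling cycle of period $n$ with multiplier $\rho$. Suppose that $|\eta|\le\epsilon_08^{-n}$ and that
\[
\tilde\rho=\rho\,\big(1+\eta(\rho-1)\big)^{-n}
\]
lies in $B(0,1)$. Then $|\psi_{W'}(\tilde\rho)-c|\le C_08^n|\eta|$ for some $n$-hyperbolic component $W'$.
\end{lem}

\begin{proof}
Put $f=f_c$, $F=f^n$, $U=\{|F|>4\}$ and $E=\{3\le|F|\le4\}$. Since $|f(z)|\ge|z|^2-2$ and $F\circ f=f\circ F$, we have
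\[
\{|z|>4\}\subset U,\qquad f(U\cup E)\subset U.
\]
If $z\notin U$, then $z,f(z),\dots,f^n(z)$ have modulus at most $4$, so $|F'(z)|\le8^n$.

Fix once and for all a smooth $\chi:\C\to[0,1]$ equal to $1$ on $B(0,3)$ and to $0$ outside $B(0,4)$. Set
\[
\varphi(z)=z+\eta\,\chi(F(z))\,(F(z)-z),\qquad g=f\circ\varphi^{-1}.
\]
Then $\|D\varphi-I\|\le C_18^n|\eta|$ with an absolute constant $C_1$. For small $\epsilon_0$, therefore, $\varphi$ is a diffeomorphism of $\C$ whose Beltrami coefficient is bounded by $k=2C_18^n|\eta|\le1/2$. It is holomorphic off $E$ and equals the identity on $U$.

The points of the cycle satisfy $|F(z)|=|z|\le2$, so $\varphi$ fixes them, with derivative $1+\eta(\rho-1)$. Thus they form an attracting cycle of $g$ with multiplier $\tilde\rho$.

The map $g$ is holomorphic off $\varphi(E)$, and $g(\varphi(E))=f(E)\subset U$. The set $U$ is forward invariant under $g$ and misses $\varphi(E)$. So every orbit of $g$ meets $\varphi(E)$ at most once. Define $\mu$ on $g^{-j}(\varphi(E))$, $j\ge0$, to be the Beltrami coefficient of $g^{j+1}$, and put $\mu=0$ elsewhere. Then $\mu$ is $g$-invariant, $|\mu|\le k$, and $\mu$ vanishes on $U$ and near the cycle.

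For $|\lambda|<1$, let $h_\lambda(z)=z+O(1/z)$ be the quasiconformal homeomorphism with coefficient $\lambda\mu/k$. It depends holomorphically on $\lambda$ \cite{AB}. The map $h_k\circ g\circ h_k^{-1}$ is holomorphic and equals $z^2+O(1)$ at infinity, so it is some $f_{c'}$. Comparing critical values gives $c'=h_k(c)$. As $h_k$ is conformal near the cycle, $c'=\psi_{W'}(\tilde\rho)$ for an $n$-hyperbolic component $W'$.

Each $h_\lambda$ is univalent in $\{|z|>4\}$, so $|h_\lambda(c)|\le8$ by Koebe's theorem. The function $\lambda\mapsto h_\lambda(c)-c$ is thus bounded by $10$, and it vanishes at $0$. By the Schwarz lemma, $|c'-c|\le10k$.
\end{proof}

\subsection{Limbs}

\begin{theo}\label{limb}
There is an absolute constant $A$ such that
\[
\diam L(W,t)\le A\,\frac{2^{9n/2}}{\sqrt q}
\]
for every $n$-hyperbolic component $W$ and every $t=p/q\ne0$.
\end{theo}

\begin{proof}
Put $\delta=(2^n/q)^{1/2}$. We may assume that $3\delta\le\epsilon_08^{-n}$, since otherwise the bound follows from $\diam M\le4$.

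Let $c\in L(W,t)\cap\partial M$ and $\rho=\rho_W(c)$. By (H3), $\rho=e^{2\pi it+v}$, where $|v|^2\le(2n\log2/q)\re v$. In particular $|v|\le1/2$. By Lemma~\ref{index},
\[
2n\re v\le n(|\rho|^2-1)\le2^n|\rho-1|^2 .
\]
These two inequalities give
\[
|v|\le\delta\,|\rho-1| .
\]
For small $\epsilon>0$, the number $\eta=(e^{(v+\epsilon)/n}-1)/(\rho-1)$ therefore satisfies $|\eta|\le3\delta$. Apply Lemma~\ref{surgery} with this $\eta$, for which $\tilde\rho=e^{2\pi it-\epsilon}$, and let $\epsilon\to0$. We find that $c$ is within distance $R=3C_08^n\delta$ of one of the points $c(W',t)$, where $W'$ has period $n$.

The boundary of the continuum $\overline{L(W,t)}$ consists of such parameters $c$ and of $c(W,t)$. Hence it is covered by at most $2^{n-1}$ closed disks of radius $R$. The projection of the continuum to any line is an interval, and it coincides with the projection of the boundary. So its length is at most $2^nR=3C_02^{9n/2}q^{-1/2}$.
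\end{proof}

\section{Rigidity}\label{rig}

\subsection{Simple renormalization}

The terminology is that of \cite{Mc}. We need two facts from the Douady--Hubbard theory of tuning, see \cite{DH2,Do,Ha,M2}. The second is stated in this form in \cite[Theorem 3.1]{S1}.

\medskip
(T1) For every $n$-hyperbolic component $W$, $n>1$, there is a homeomorphism $\tau_W$ of $M$ onto a subset $M_W\subset M$. It sends the main cardioid to $W$, and each $k$-hyperbolic component to an $nk$-hyperbolic one, preserving multipliers. The map $f_c^n$ is simply renormalizable if and only if $c$ lies in some $M_W$ of period $n$, roots of satellite components excepted. The renormalization is then hybrid equivalent to $f_{\hat c}$, where $\tau_W(\hat c)=c$. If $M_{W'}$ has larger period and meets $M_W$, then $W'=\tau_W(V)$ for a hyperbolic component $V$.

\medskip
(T2) For every $c\in M\setminus M_W$ there is a parabolic or Misiurewicz point $x\in M_W$ such that two parameter rays landing at $x$ separate $c$ from $M_W\setminus\{x\}$.

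\medskip
Write $\tau=\tau_W$. The two components of $M\setminus\{c(V,t)\}$ contain $V$ and $V(t)$ respectively. So $\tau$ sends them into the corresponding components of $M\setminus\{c(\tau(V),t)\}$, and
\begin{equation}\label{tune}
\tau(L(V,t))=L(\tau(V),t)\cap M_W .
\end{equation}

\begin{lem}[cf.\ {\cite[Corollary 3.2]{S1}}]\label{transfer}
Let $\hat c$ belong to limbs $L(V_j,t_j)$ whose diameters tend to zero, and let $c_*=\tau(\hat c)$ be infinitely renormalizable. Then $c_*\in\partial M$, and $M$ is locally connected at $c_*$.
\end{lem}

\begin{proof}
The limbs $L_j=L(\tau(V_j),t_j)$ are connected open neighborhoods of $c_*$ in $M$. Any two of them are nested, so by (\ref{tune}) they decrease along a subsequence. Let $S$ be the intersection of their closures along it. Then $S$ is a continuum, and $S\cap M_W=\{c_*\}$ by (\ref{tune}).

Suppose that $S$ contains a point $c\notin M_W$, and take $x$ from (T2). We have $x\ne c_*$, because $c_*$ is neither parabolic nor Misiurewicz. So the two rays separate $c$ from $c_*$. Their closures meet $M$ only at $x$, hence $x\in S\cap M_W$, a contradiction.

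Thus the $L_j$ shrink to $c_*$ along the subsequence. Their roots lie in $\partial M$, hence so does $c_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{mlc}}

Let $W_m$ be the component of period $n_m$ with $c_*\in M_{W_m}$. The $m$-th renormalization is hybrid equivalent to a map in the $t_m$-limb of the main cardioid. So $c_*\in L(W_m,t_m)$ by (\ref{tune}).

Choose $\gamma>0$ such that $\log q_m\ge\gamma n_m$ for infinitely many $m$, and fix $k$ with $n_k>\max\{1,9\log2/\gamma\}$. Put $\tau=\tau_{W_k}$ and $\hat c=\tau^{-1}(c_*)$. For $m>k$ we have $W_m=\tau(V_m)$, where $V_m$ has period $n_m/n_k$, and $\hat c\in L(V_m,t_m)$ by (\ref{tune}). Along the chosen $m$, Theorem~\ref{limb} gives
\[
\diam L(V_m,t_m)\le A\exp\Big(\frac{n_m}2\Big(\frac{9\log2}{n_k}-\gamma\Big)\Big)\to0 .
\]
Now apply Lemma~\ref{transfer}. \qed

\section{Non locally connected Julia sets}\label{js}

\subsection{Bifurcations}

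Let $W$ be $n$-hyperbolic and $t=p/q\ne0$. Three more classical facts are needed.

\medskip
(B1) For $c\in L(W,t)$, the dynamical rays with the two angles that bound $W(t)^*$ land at one point of $O_W(c)$, and $c$ lies in the sector between them. Conversely, if $c\in M$, every repelling cycle of $f_c$ of period $n$ and rotation number $t$ equals $O_{W'}(c)$ for some $n$-hyperbolic $W'$ with $c\in L(W',t)$. See \cite{M2}.

\medskip
(B2) These two angles differ by at most $(2^n-1)^2/(2^{nq}-1)$, see \cite{Do,S2}.

\medskip
(B3) Near $c(W,t)$, write $\rho_W=e^{2\pi it+u}$. The cycle $O_{W(t)}$ continues analytically from $W(t)$ to small $u\ne0$. Its points are the values $Z_j(\sigma)$, $1\le j\le n$, $\sigma^q=u$. Here $Z_j$ is holomorphic near $0$, $Z_j'(0)\ne0$, and the $Z_j(0)$ form the cycle $O_W(c(W,t))$. See \cite{Ch,M2}. The multiplier of the continued cycle is \cite{GM}
\begin{equation}\label{gu}
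\tilde\rho=1-q^2u+O(u^2).
\end{equation}
Indeed, $1/(1-e^{qu})+q/(1-\tilde\rho)$ is the sum of the indices of $q+1$ merging fixed points of $f_c^{nq}$, so it stays bounded as $u\to0$.

\begin{lem}[cf.\ \cite{Ch,L1}]\label{comb}
If $c\in L(W,p'/q')$ and $f_c^{nq}$ has a multiple fixed point, then $q'\le q+1$.
\end{lem}

\begin{proof}
The point $c\ne1/4$ is the root of a component whose period divides $nq$. The two parameter rays landing at $c$ lie in $W(p'/q')^*$, and their angles differ by at least $1/(2^{nq}-1)$. By (B2),
$2^{nq'}-1\le(2^n-1)^2(2^{nq}-1)<2^{n(q+2)}-1$.
\end{proof}

\begin{defi}
A \emph{chart of radius} $s\le1$ for $W$ consists of two objects. The first is a holomorphic map $\psi:B(0,s)\to\C$ with $\psi(w)=\psi_W(e^w)$ for $\re w\le0$. The second is a cycle $O(w)$ of $f_{\psi(w)}$, of period $n$ and multiplier $e^w$, defined and continuous for $0<|w|<s$.
\end{defi}

\begin{lem}\label{lift}
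Let $(\psi,O)$ be such a chart, let $W'$ be $n$-hyperbolic, and let $t'\ne0$ satisfy $Y_n(t')\subset B(0,s)$. For $c\in\overline{L(W',t')}$, let $w(c)$ be the logarithm of $\rho_{W'}(c)$ lying in $Y_n(t')$. If the equalities
\begin{equation}\label{match}
c=\psi(w(c)),\qquad O_{W'}(c)=O(w(c))
\end{equation}
hold at one point of $\overline{L(W',t')}$, then they hold at all of its points.
\end{lem}

\begin{proof}
The function $w(c)$ is continuous and never zero, so (\ref{match}) defines a closed set. Near a point of this set, the cycle has a unique continuation in $c$, because its multiplier is not $1$. Both $O_{W'}$ and $O$ are given by this continuation, so $\log\rho_{W'}$ and $\psi$ are locally inverse to each other. Hence the set is also open in the continuum $\overline{L(W',t')}$.
\end{proof}

\subsection{Main Lemma}

\begin{lem}\label{main}
There is an absolute constant $Q_0$ as follows. Let $(\psi,O)$ be a chart of radius $s$ for an $n$-hyperbolic component $W$. Let $t=p/q\ne0$, where $q\ge\max\{n,Q_0\}$ and $10n|t|\le s$. Assume that $\psi$ is univalent in $B=B(2\pi it,q^{-5})$ and that $D=\psi(B)$ lies in $B(0,1)\setminus[1/4,1)$. Then:

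(a) $Y_n(t)\subset B(0,s)$, and (\ref{match}) holds on $\overline{L(W,t)}$ with $W'=W$, $t'=t$.

(b) $O_{W(t)}$ continues analytically to a cycle $\tilde O(c)$, $c\in D\setminus\{c(W,t)\}$, of period $N=nq$ and with multiplier different from $1$.

(c) $W(t)$ has a chart of radius $q^{-7}$ given by
$\tilde\psi(w)=\psi(2\pi it+u(w))$ and the cycles $\tilde O(\tilde\psi(w))$. Here $u$ is univalent and $|u(w)|\le2|w|/q^2$.
\end{lem}

\begin{proof}
We have $B\subset B(0,7|t|)\setminus\{0\}$. If $t'=p'/q'$ with $q'\ge q$, then $\diam Y_n(t')<2n|t|$. Thus every such disk that meets $B$ lies in $B(0,s)$. In particular this is true of $Y_n(t)$. The equalities (\ref{match}) hold at $c(W,t)$, where there is only one non-repelling cycle. So (a) follows from Lemma~\ref{lift}.

\medskip
\emph{A. Every $c\in D\cap M$ lies in $\psi_W(\exp(B)\cap\overline{B(0,1)})$, or in $L(W,t)$, or in a limb $L(W,p'/q')$ with $q'\ge q+2$.}

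Write $c=\psi(w)$, $w\in B$. The claim is clear if $\re w\le0$. Otherwise $O(w)$ is repelling, and by (H3) $w\in Y_n(t')$ for some $t'=p'/q'$ equal to its rotation number modulo $1$. Hence
\[
|w-2\pi it'|^2\le2n\re w\le2q^{-4}.
\]
If $t'\ne t$ and $q'\le q+1$, this contradicts
\[
|w-2\pi it'|\ge\frac{2\pi}{q(q+1)}-q^{-5}>3q^{-2}.
\]
So $t'=t$ or $q'\ge q+2$, and $Y_n(t')\subset B(0,s)$. By (B1), $O(w)=O_{W'}(c)$ for some $W'$ with $c\in L(W',t')$. Lemma~\ref{lift} gives $c(W',t')=\psi(2\pi it')=c(W,t')$. Therefore $c\in L(W,t')$.

\medskip
\emph{B. Proof of (b).} Consider the set
\[
\Gamma=[1/4,\infty)\ \cup\ (M\setminus W^*)\ \cup\ \psi_W\big(\overline{B(0,1)}\setminus\exp(B)\big)\ \cup\bigcup_{\substack{p'/q'\ne t\\ 2\le q'\le q+1}}\overline{L(W,p'/q')}.
\]
It is closed, connected and unbounded. It misses $W(t)^*$, and by Step A it misses $D$. Hence $D\cup W(t)^*$ lies in a simply connected component $\Omega$ of $\C\setminus\Gamma$.

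Let $\Sigma$ be the finite set of $c\in\Omega$ for which $f_c^N$ has a multiple fixed point. By (H2), a point of $\Sigma\setminus W(t)^*$ lies in $\overline W$ or in a limb of $W$ with $q'\ge q+2$. Lemma~\ref{comb} excludes the second case. In the first case the multiplier $e^w$, $w\in B$, satisfies $e^{qw}=1$, so $w=2\pi it$. Thus $\Sigma\subset W(t)^*\cup\{c(W,t)\}$.

Join a base point in $W(t)\setminus\Sigma$ to the points of $\Sigma$ by disjoint arcs in $W(t)^*$, running inside $W(t)$ in the case of $c(W,t)$. The thin loops around these arcs generate the fundamental group of $\Omega\setminus\Sigma$. By (H2) and (B3), continuation along each of them returns the cycle $O_{W(t)}$ to itself. So this cycle has a single-valued continuation to $\Omega\setminus\Sigma$, on which its points remain distinct simple fixed points of $f_c^N$. At the points of $\Sigma\cap W(t)^*$ it is already defined, with multiplier different from $1$. This proves (b).

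\medskip
\emph{C. Proof of (c).} Let $\tilde\rho(u)$ be the multiplier of $\tilde O(\psi(2\pi it+u))$. By (b) and (\ref{gu}), the function
\[
G(u)=\frac{1-\tilde\rho(u)}{q^2u}
\]
is holomorphic and has no zeros in $|u|<q^{-5}$, and $G(0)=1$. For $|c|<1$ all periodic points lie in $B(0,2)$, so $|\tilde\rho|\le4^N$. By the maximum principle,
\[
|G|\le(4^N+1)q^3\le e^{2q^2}.
\]
The Borel--Carath\'eodory inequality gives $|\log G(u)|\le8/q$ for $|u|\le q^{-8}$. In this disk, therefore,
\[
|\log\tilde\rho(u)+q^2u|\le q^2|u|/4,
\]
provided $Q_0$ is large. By Rouch\'e's theorem, for each $|w|<q^{-7}$ the equation $\log\tilde\rho(u)=w$ has exactly one solution $u(w)$ in the disk. It satisfies $|u(w)|\le2|w|/q^2$.

For $\re w<0$, the cycle $\tilde O(\tilde\psi(w))$ is attracting with multiplier $e^w$. So $\tilde\psi$ maps this half-disk into the hyperbolic component with root $\tilde\psi(0)=c(W,t)$, which is $W(t)$. Hence $\tilde\psi(w)=\psi_{W(t)}(e^w)$ for $\re w\le0$.
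\end{proof}

\subsection{Proof of Theorem~\ref{nlc}}

Choose $a<b<1$ such that $|t_{m+1}|\le a^{q_m}$ for large $m$. Let $Q$ be large in terms of $a$ and $b$. In Steps A--C we assume that $W^0$ is the main cardioid and that
\begin{equation}\label{tail}
|t_0|\le1/Q,\qquad q_m\ge Q,\qquad|t_{m+1}|\le a^{q_m}\qquad(m\ge0).
\end{equation}
Then $q_{m+1}\ge a^{-q_m}\ge q_m^2$. By induction, the periods $n_m=q_0\cdots q_{m-1}$ of $W^m$ satisfy $n_m\le q_m$ and $n_{m+1}\le q_m^2$.

\medskip
\emph{A. The parameter plane.} Put $B_m=B(2\pi it_m,q_m^{-5})$. The main cardioid has the chart of radius $1$ given by
\[
\psi_0(w)=\frac{1-(1-e^w)^2}4,\qquad O_0(w)=\{e^w/2\}.
\]
On $B_0$ we have $\re e^w\le1-8t_0^2+2q_0^{-5}<1$. So $\psi_0$ is univalent there, with values in $B(0,1)\setminus[1/4,1)$. Also
\[
10\,n_{m+1}|t_{m+1}|\le10\,q_m^2a^{q_m}\le q_m^{-7}.
\]
Therefore Lemma~\ref{main} applies successively for $m=0,1,\dots$. It gives charts $(\psi_{m+1},O_{m+1})$ of radius $q_m^{-7}$ for $W^{m+1}$. Each $\psi_{m+1}$ is univalent, with image in
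\[
D_m'=\psi_m\big(B(2\pi it_m,q_m^{-8})\big)\subset D_m=\psi_m(B_m).
\]
By Lemma~\ref{main}(a), $\overline{L(W^{m+1},t_{m+1})}\subset D_m'$. The annuli $D_m\setminus\overline{D_m'}$ lie in $B(0,1)$, and their moduli tend to infinity. So $\diam D_m'\to0$.

Since $\overline{L(W^{m+1},t_{m+1})}\subset L(W^m,t_m)$, these limbs shrink to a point $c_*=\lim c_m$, which belongs to all of them and to all $D_m$. Each closed set $M_{W^m}$, $m\ge1$, contains $c_j$ for $j\ge m$, hence it contains $c_*$. So $f_{c_*}$ is infinitely renormalizable.

\medskip
\emph{B. The cycles stay away from the origin.} From now on we regard $O_m$ as a function of $c\in D_m$. Its points are holomorphic there. For $m\ge1$, Lemma~\ref{main}(a) gives $O_m(c_*)=O_{W^m}(c_*)$.

Parametrize $D_m$ by
\[
c=\psi_m(2\pi it_m+q_m^{-5}\sigma^{q_m}),\qquad|\sigma|<1 .
\]
By (B3) and Lemma~\ref{main}(b), each point of the continued cycle $O_{m+1}$ is a holomorphic function $Z(\sigma)$ in the whole unit disk. It satisfies $|Z|<2$ and $Z(0)\in O_m(c_m)$. For $\sigma\ne0$, the value $Z(e^{2\pi i/q_m}\sigma)$ is a different point of the same cycle. If $c\in D_{m+1}$, then Lemma~\ref{main}(c) gives $0<|\sigma|^{q_m}\le14q_m^3|t_{m+1}|\le b^{q_m}$, that is,
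\begin{equation}\label{sigma}
0<|\sigma|\le b .
\end{equation}

On $|\sigma|\le b$ we have $|Z'|\le2/(1-b)$. Apply this at level $m-1$ to the parameter $c_m\in D_m$. It shows that, for $m\ge1$, every point of $O_m(c_m)$ has a \emph{neighbor}, by which we mean another point of $O_m(c_m)$ at distance at most
\[
d_m=\frac{4\pi}{(1-b)q_{m-1}} .
\]
For $m=0$, we take as the neighbor the second fixed point $1-e^w/2$ at $w=2\pi it_0$, and put $d_0=2\pi|t_0|$.

Now let $Z(\sigma_*)$ be any point of $O_{m+1}(c_*)$. Continue the neighbor of $Z(0)$ over $D_m$ to get a holomorphic function $X(\sigma)$. The difference $Z-X$ has no zeros, because for $\sigma\ne0$ the two points have different periods. So $\log(4/|Z-X|)$ is a positive harmonic function in the unit disk, and its value at $0$ is at least $\log(4/d_m)$. By (\ref{sigma}) and Harnack's inequality,
\[
|Z(\sigma_*)-X(\sigma_*)|\le4\,(d_m/4)^\kappa,\qquad\kappa=\frac{1-b}{1+b}.
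\]
Here $X(\sigma_*)\in O_m(c_*)$ if $m\ge1$, while $|X(\sigma_*)-1/2|<1/8$ if $m=0$. Since $q_m\ge Q^{2^m}$ and $|t_0|\le1/Q$, the sum of these bounds over $m\ge0$ is less than $1/8$ for large $Q$. Consequently
\[
O_m(c_*)\subset B(1/2,1/4)\qquad(m\ge1).
\]
Each point of $O_m(c_*)$ is thus of the form $z^2+c_*$ with $|z|>1/4$. So its distance from $c_*$ exceeds $1/16$.

\medskip
\emph{C. The Julia set.} The filled Julia set of an infinitely renormalizable quadratic polynomial has no interior \cite[Chapter 8]{Mc}. So $c_*$ lies in the Julia set $J$. Suppose that $J$ is locally connected. Then the landing point $\ell(\theta)$ of the dynamical ray of angle $\theta$ is continuous in $\theta$.

Let $\theta_m^-<\theta_m^+$ be the angles bounding the wake of $W^{m+1}$. By (B1), $\ell(\theta_m^-)\in O_m(c_*)$ and $c_*\in\ell([\theta_m^-,\theta_m^+])$. By (B2), $\theta_m^+-\theta_m^-\to0$. Hence $\ell(\theta_m^-)\to c_*$, contrary to Step B.

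\medskip
\emph{D. The general case.} For large $k$, the sequence $t_k,t_{k+1},\dots$ satisfies (\ref{tail}). Let $V^0,V^1,\dots$ be its cascade starting from the main cardioid, and let $\hat c$ be the limit parameter. The map $\tau=\tau_{W^k}$ sends $V^j$ to $W^{k+j}$, so $c_m\to c_*=\tau(\hat c)$. This parameter is infinitely renormalizable, and (1) follows from Step A and Lemma~\ref{transfer}.

By (T1), the Julia set of $f_{c_*}$ contains a homeomorphic copy of that of $f_{\hat c}$. It has no interior and does not separate the plane. So if it were locally connected, it would be a dendrite. Every subcontinuum of a dendrite is locally connected \cite[Chapter X]{N}, and this contradicts Step C. This proves (2). \qed

\end{document}
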